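\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lsw}{\lambda_{\mathrm{SW}}}
\newcommand{\lfo}{\lambda_{\mathrm{FO}}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Miyazawa's invariant modulo eight]{Casson-type invariants of $2$-knots and Miyazawa's invariant modulo eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the result of surgery on a smooth $2$-knot $F\subset S^4$, let $X_2$ be its double cover, and let $M(F)$ be Miyazawa's Real Seiberg--Witten degree. We prove that
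$\lsw(X_2)-\lsw(X)\equiv (M(F)^2-1)/4 \pmod 4$,
where $\lsw$ is the Casson-type invariant of Mrowka, Ruberman and Saveliev. We also show that these three integers satisfy no other relation. This gives an answer, valid for every $2$-knot, to Kuhrman's question of how $M$ is related to older invariants. It also computes the Lin--Mukherjee invariant of a covering involution from ordinary Seiberg--Witten theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We begin with the statements and with earlier work. Manifolds and knots are smooth and oriented, and a $2$-knot is an embedded $S^2$ in $S^4$.

\subsection{The degree of a $2$-knot}
Miyazawa \cite{Miy} attached to each $2$-knot $F$ a positive odd integer $M(F)=|\deg(F)|$, a count of Real Seiberg--Witten solutions on the double branched cover. He used it to detect exotic projective planes in $S^4$. It has since been shown to be an invariant of $0$-concordance \cite{Kuh2}, and its residue modulo $8$ detects an exotic diffeomorphism of $S^4$ \cite{KPT}.

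Its relation to older invariants is understood only for special knots. For a twist-roll spin of a classical knot $K$ of determinant one, $M$ equals $1$ or $|\Delta_K(i)|$, depending on the amounts of twisting and rolling \cite{Miy,Li}. The spin and the roll spin of $K$ have the same Alexander module, so that module does not determine $M$. If $F$ bounds a punctured rational homology sphere, Kuhrman \cite{Kuh1} expresses $M(F)$ as a Lefschetz number in monopole Floer homology, twisted by charge conjugation. In \cite[Question 1]{Kuh2} he asks whether $M$ is related to classical invariants, leaving the term open to interpretation, and he asks for an intrinsically $4$-dimensional description that applies to all $2$-knots.

We give an answer in terms of the $4$-dimensional Casson invariant. Let $X=X(F)$ be the homology $S^1\times S^3$ obtained by surgery on $F$, and let $X_n$ be its $n$-fold cyclic cover. Mrowka, Ruberman and Saveliev \cite{MRS} defined an integer $\lsw(X)$ which lifts the Rokhlin invariant. For a product $S^1\times Y$ it is minus the Casson invariant of $Y$. The definition also applies to $X_2$, which is a spin rational homology $S^1\times S^3$.

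\begin{theorem}[see Theorem \ref{thm:general}]\label{thm:main}
Every $2$-knot $F$ satisfies
\[
\lsw(X_2)-\lsw(X)\equiv \frac{M(F)^2-1}{4}\pmod 4 .
\]
Thus $M(F)\equiv\pm1\pmod 8$ if $\lsw(X_2)\equiv\lsw(X)\pmod 4$, and $M(F)\equiv\pm3\pmod 8$ otherwise.
\end{theorem}

There is no hypothesis on the Seifert solids of $F$. The congruence cannot be improved.

\begin{theorem}[see Section \ref{sec:real}]\label{thm:sharp}
Let $a,b$ be integers and let $m$ be a positive odd integer with $b-a\equiv(m^2-1)/4\pmod 4$. There is a fibered $2$-knot $F$ with trivial Alexander module such that $M(F)=m$ and
\[
\lsw(X_n)=\begin{cases} a& n\text{ odd},\\ b& n\text{ even}.\end{cases}
\]
\end{theorem}

For example, every positive $m\equiv\pm1\pmod 8$ is the degree of a $2$-knot for which $\lsw(X_n)=0$ for all $n$.

\subsection{Covering involutions}
Kang, Park and Taniguchi \cite{KPT} use the families Bauer--Furuta invariant of Lin and Mukherjee \cite{LM} to define a homomorphism $\mathfrak{LM}\colon\pi_0\mathrm{Diff}^+(\Sigma)\to\Z/2$ for each $\mathbb F_2$-homology $4$-sphere $\Sigma$. For the covering involution $\tau_F$ of the double branched cover of $F$, they prove $\mathfrak{LM}(\tau_F)=(M(F)^2-1)/8 \bmod 2$ \cite[Theorem 1.6]{KPT}. Theorem \ref{thm:main} therefore gives the following.

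\begin{corollary}
For every $2$-knot $F$,
\[
\mathfrak{LM}(\tau_F)=\tfrac12\bigl(\lsw(X_2)-\lsw(X)\bigr)\bmod 2 .
\]
If this number is nonzero, then $\tau_F$ is not smoothly isotopic to the identity.
\end{corollary}

\subsection{Background of the Casson-type invariants}
Suppose that $X$ is a homology $S^1\times S^3$ whose infinite cyclic cover has the homology of $S^3$. Furuta and Ohta \cite{FO} defined $\lfo(X)$ as a signed count of irreducible $SU(2)$-representations of $\pi_1(X)$, and it is conjectured in \cite{MRS} that $\lsw(X)=-\lfo(X)$. If $F$ is topologically unknotted, then $\pi_1(X)\cong\pi_1(X_2)\cong\Z$, so $\lfo(X)=\lfo(X_2)=0$. Hence Theorem \ref{thm:main} has a further consequence.

\begin{corollary}
A topologically unknotted $2$-knot with $M(F)\equiv\pm3\pmod 8$ would give a counterexample to the equality $\lsw=-\lfo$.
\end{corollary}

Our answer to Kuhrman's question has two limits. It recovers $M$ only modulo $8$, although Theorem \ref{thm:sharp} shows that these invariants cannot do better. Also, $\lsw$ is itself defined by gauge theory. We neither use nor prove the equality $\lsw=-\lfo$, and we do not obtain a purely topological formula for a general $2$-knot.

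The proof combines two known ideas. One is the pairing of monopoles by charge conjugation, which is how $\lsw$ is reduced modulo $2$ in \cite{MRS}. The other is localization modulo $2$ to Real solutions, due to Tian--Wang \cite{TW} and Baraglia \cite{Bar}. We divide the configuration space of $X_2$ by charge conjugation and localize with respect to the deck transformation. The fixed set has two parts, one consisting of configurations on $X$ and the other of Real configurations. The index corrections in $\lsw(X)$ and $\lsw(X_2)$ cancel, because the two manifolds have the same infinite cyclic cover.

\subsection{Organization of this paper}
Section \ref{sec:prelim} proves a localization lemma and describes $\lsw$ and $M$ in a form that needs no perturbation of the equations. Section \ref{sec:proof} identifies the fixed sets and proves the congruence. Section \ref{sec:ex} treats $2$-twist spun knots and proves Theorem \ref{thm:sharp}.

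\section{Double covers and Seiberg--Witten theory}\label{sec:prelim}

\subsection{Euler numbers of Fredholm sections}
Let $s$ be a smooth Fredholm section of index zero of a Hilbert bundle $E$ over a separable Hilbert manifold $B$. Assume that its zero set $Z$ is compact.

A \emph{reduction} of $s$ is a finite-dimensional vector space $R$ with a smooth bundle map $\alpha\colon B\times R\to E$ such that $ds_x\oplus\alpha_x$ is surjective for all $x\in Z$. Near $Z\times\{0\}$ the set
\[
N=\{(x,r): s(x)+\alpha_x(r)=0\}
\]
is a manifold of dimension $\dim R$, and the projection $\rho\colon N\to R$ has zero set $Z$. We write $e_2(s)\in\Z/2$ for the number of zeros of a small transverse perturbation of $\rho$. If the determinant line of $s$ is oriented, we write $e(s)\in\Z$ for the signed count.

These are the usual Euler numbers. They do not depend on the reduction, and they are invariant under homotopies with compact total zero set. If a finite group $G$ acts on $E\to B$ and preserves $s$, we obtain an equivariant reduction by replacing $R$ with $\R[G]\otimes R$.

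\begin{lemma}\label{lem:loc}
Let $\tau$ be an involution of $E\to B$ preserving $s$.
\begin{enumerate}
\item Suppose that $\tau$ acts freely on $B$ and preserves an orientation of the determinant line. Then $e(s)\equiv 2e_2(s/\tau)\pmod 4$, where $s/\tau$ is the induced section over $B/\tau$.
\item Let $s^\tau$ be the restriction of $s$ to $B^\tau$, regarded as a section of the invariant part of $E|_{B^\tau}$. If $s^\tau$ has index zero, then $e_2(s)=e_2(s^\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Pull back a reduction and a transverse perturbation from $B/\tau$. Each zero downstairs has two preimages, and they have the same sign.

(2) Take an equivariant reduction. Its fixed part $\rho^\tau\colon N^\tau\to R^\tau$ is a reduction of $s^\tau$, so $\dim N^\tau=\dim R^\tau$ near the zeros. After adding a small invariant map $N\to R^\tau$, we may assume that $\rho^\tau$ is transverse to zero.

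Let $y$ be one of its finitely many zeros. The $(-1)$-eigenspaces $T^-$ of $T_yN$ and $R^-$ of $R$ have the same dimension. Choose coordinates $\xi=(\xi^+,\xi^-)$ at $y$ in which $\tau$ is linear. Add to $\rho$ a term $\chi(\xi)L\xi^-$, where $\chi$ is an invariant cutoff function and $L\colon T^-\to R^-$ is small and generic. This leaves $\rho^\tau$ unchanged and makes $y$ a nondegenerate zero of $\rho$.

Now all fixed zeros are isolated, so the other zeros form a compact subset of the free part of $N$. There we achieve transversality by perturbing on the quotient. The zeros that are not fixed then occur in pairs.
\end{proof}

\subsection{The invariant of Mrowka, Ruberman and Saveliev}
We recall the definition from \cite{MRS}, in the generality used in \cite{LRS1}. Let $X$ be a closed connected spin $4$-manifold with the rational homology of $S^1\times S^3$, and fix a generator of $H^1(X;\Z)$. Let $g$ be a metric with spin connection $A_0$. For $\beta\in i\Omega^1(X)$, consider the equations
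\[
d^+a=q(\phi)+d^+\beta,\qquad D^+_{A_0+a}\phi=0
\]
for $a\in i\Omega^1(X)$ and $\phi\in\Gamma(S^+)$, where $q$ is the usual quadratic map. The pair $(g,\beta)$ is \emph{regular} if the irreducible solutions are cut out transversely and $D^+_{A_0+a}$ is invertible at every reducible solution. For each $g$, a generic $\beta$ is regular. The irreducible solutions then form a finite oriented set $\mathcal M(X,g,\beta)$ modulo gauge.

Cut $X$ along a connected hypersurface $Y$ dual to the generator, obtaining a cobordism $W$ from $Y$ to itself. Choose a compact spin $4$-manifold $P$ with boundary $Y$, and put $P_+=P\cup W\cup W\cup\cdots$. Extend the periodic lifts of $g$ and $\beta$ over $P$. If the Dirac operator is invertible at all reducible solutions, then $D^+(P_+,g,\beta)\colon L^2_1\to L^2$ is Fredholm. One sets
\[
w(X,g,\beta)=\ind_\C D^+(P_+,g,\beta)+\tfrac18\sign(P).
\]
The main theorem of \cite{MRS} states that
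\[
\lsw(X)=\#\mathcal M(X,g,\beta)-w(X,g,\beta)
\]
is independent of the regular pair and of the other choices.

\begin{definition}
A metric $g$ on $X$ is \emph{good} if $D^+_{A_0+a}$ is invertible for every closed form $a\in i\Omega^1(X)$.
\end{definition}

Equivalently, the Dirac operator of the infinite cyclic cover is invertible on $L^2$. Ruberman and Saveliev \cite{RS} prove that this holds for a generic metric on a spin $4$-manifold of signature zero. In particular, good metrics exist on $X$.

Let $\cB^*(X)$ be the Hilbert manifold of gauge classes of pairs $(a,\phi)$ with $\phi\ne0$, in a sufficiently high Sobolev completion. The equations with $\beta=0$ define a Fredholm section $s_X$ over $\cB^*(X)$. Its index is zero because $\chi(X)=\sign(X)=0$.

\begin{lemma}\label{lem:unpert}
If $g$ is good, then $s_X$ has compact zero set and
\[
\lsw(X)=e(s_X)-w(X,g,0).
\]
\end{lemma}

\begin{proof}
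The reducible solutions for $\beta$ are the forms $a$ with $a-\beta$ closed. Modulo gauge they form a circle. Invertibility is an open condition, so we can choose a regular $\beta$ so small that the Dirac operator is invertible at all reducible solutions for $t\beta$, $0\le t\le1$.

A sequence of irreducible solutions for these perturbations has a subsequence converging modulo gauge. If the limit were reducible, the spinors $\phi/\|\phi\|_{L^2}$ would subconverge to a nonzero element of the kernel of its Dirac operator. Thus the total space of irreducible solutions is compact, and $\#\mathcal M(X,g,\beta)=e(s_X)$. The operators $D^+(P_+,g,t\beta)$ form a path of Fredholm operators, so $w(X,g,\beta)=w(X,g,0)$.
\end{proof}

The quaternionic structure on spinors defines the charge conjugation $j(a,\phi)=(-a,\phi j)$. Its square is the gauge transformation $-1$, so it induces an involution of $\cB^*(X)$ preserving $s_X$.

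\begin{lemma}\label{lem:j}
The involution $j$ acts freely on $\cB^*(X)$. If $g$ is good, then
\[
e(s_X)\equiv 2e_2(s_X/j)\pmod 4 .
\]
\end{lemma}

\begin{proof}
The spinors $\phi j$ and $\phi$ are pointwise Hermitian orthogonal. So an equation $\phi j=v\phi$ with $v$ a gauge transformation forces $\phi=0$.

The determinant line is oriented by the complex structure on the Dirac index and by an orientation of $H^0\oplus H^1\oplus H^+$. The map $j$ is antilinear on spinors and is $-1$ on forms. It therefore multiplies the orientation by $(-1)^{\ind_\C D^++1+b_1+b^+}$. Here $\ind_\C D^+=0$, $b_1=1$ and $b^+=0$, so the sign is $+1$. Apply Lemma \ref{lem:loc}(1).
\end{proof}

\subsection{The Real degree}\label{sec:degree}
Let $X_n$ be the cyclic covers determined by the generator of $H^1(X;\Z)$, and let $\iota$ be the deck transformation of $X_2$. From now on we assume that $X_2$ is also a rational homology $S^1\times S^3$. We fix a good metric on $X$ and lift it to the covers.

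The assumption holds whenever $X$ is an integral homology $S^1\times S^3$. Indeed, $t-1$ is then invertible on $H_1$ and $H_2$ of the infinite cyclic cover with $\mathbb F_2$-coefficients, and so is $t^2-1=(t-1)^2$.

Let $T$ generate the deck group of $X_4$. It acts on the spinors pulled back from $X$. We equip $X_2$ with the spin structure whose spinors are those on $X_4$ satisfying
\[
(T^*)^2\phi=-\phi .
\]
This structure differs from the pullback spin structure by the reduction of an integral class. The two therefore induce the same spin$^c$ structure on $X_2$ and the same spin structure on the infinite cyclic cover, and they give the same $\lsw(X_2)$.

On configurations over $X_2$ define
\[
\sigma(a,\phi)=(\iota^*a,T^*\phi),\qquad I=\sigma j .
\]
The maps $\sigma$ and $j$ commute and preserve the unperturbed equations. Each has square equal to the gauge transformation $-1$. Hence $I$ is an involution, antilinear on spinors. This is the Real spin structure of $X_2$.

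Put
\begin{align*}
V&=\{(a,\phi): I(a,\phi)=(a,\phi),\ d^*a=0\},\\
V'&=\{(\eta,\psi)\in i\Omega^+(X_2)\oplus\Gamma(S^-): \iota^*\eta=-\eta,\ I\psi=\psi\},
\end{align*}
with Sobolev completions understood. The Seiberg--Witten map restricts to $f=l+c\colon V\to V'$, where $l=(d^+,D^+_{A_0})$ and $c$ is quadratic and compact. It is equivariant for the linear actions of $\langle j\rangle\cong\Z/4$.

\begin{lemma}\label{lem:good}
The lifted metric on $X_2$ is good, and $l$ is an isomorphism.
\end{lemma}

\begin{proof}
Every harmonic $1$-form on $X_2$ is pulled back from $X$. For such a form $a$, the operator $D^+_{A_0+a}$ commutes with $T^*$. The spinors with $T^*\phi=\pm i\phi$ are the spinors on $X$ twisted by a flat line bundle whose holonomy factors through $\pi_1(X)\to\Z$. Such a flat connection is given by a closed form. So on each of the two eigenspaces $D^+_{A_0+a}$ is invertible, because the metric on $X$ is good.

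In particular $D^+_{A_0}$ is invertible, and so is its $I$-invariant part. The operator $d^+$ is an isomorphism on coclosed anti-invariant forms, since $H^1(X_2;\R)^{-\iota^*}=0$ and $H^2(X_2;\R)=0$.
\end{proof}

\begin{definition}
Let $d(X)\in\Z$ be the Leray--Schauder degree of $l^{-1}f=\mathrm{id}+l^{-1}c$ on a ball containing its compact zero set.
\end{definition}

The finite-dimensional approximations that compute $d(X)$ are, after composing with $l$, those that define the Real Bauer--Furuta map. Thus $|d(X)|$ is the absolute degree of that map; see also \cite[Section 3.3]{Miy}. Miyazawa, Park and Taniguchi \cite[Proposition 7.3]{MPT} show that the absolute degree is unchanged when the double branched cover of a $2$-knot is replaced by $X_2$. That is,
\begin{equation}\label{eq:MPT}
M(F)=|d(X(F))| .
\end{equation}

\section{Proof of the congruence}\label{sec:proof}

\subsection{The fixed sets}
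The maps $\sigma$ and $j$ induce commuting involutions on $\cB^*(X_2)$ and on the bundle in which $s=s_{X_2}$ takes values.

Choose a map $X\to U(1)$ representing the generator of $H^1(X;\Z)$. Its pullback to $X_2$ has a square root $u$, and $\iota^*u=-u$. The class of $u$ generates $H^1(X_2;\Z)$. So every gauge transformation of $X_2$ has the form $u^ke^{ih}$ with $k\in\Z$ and $h$ real.

\begin{proposition}\label{prop:fixed}
\mbox{}
\begin{enumerate}
\item The fixed set of $\sigma$ is $\cB^*(X)$. On it, $s^\sigma=s_X$, and $j$ acts as the charge conjugation of $X$.
\item The fixed set of $I$ is $V^*/\{\pm1\}$, where $V^*\subset V$ is the subset with $\phi\ne0$ and $\pm1$ acts on $\phi$. On it, $s^I$ is induced by $f$.
\end{enumerate}
In particular, $s^\sigma$ and $s^I$ both have index zero.
\end{proposition}

\begin{proof}
Throughout, $x$ is an irreducible configuration, so its stabilizer in the gauge group is trivial.

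(1) Suppose $\sigma x=v\cdot x$. Applying $\sigma$ again gives $v\,\iota^*v=-1$. Write $v=u^ke^{ih}$. Then $k=0$, and $h+\iota^*h$ is a constant odd multiple of $\pi$. Thus $v=\pm i\,e^{ih_0}$ with $\iota^*h_0=-h_0$.

Replacing $x$ by $z\cdot x$ replaces $v$ by $v\,\iota^*z/z$. Taking $z=e^{ih_0/2}$, and then $z=u$ if necessary, we arrange that $v=i$. The representative $x=(a,\phi)$ now satisfies
\[
\iota^*a=a,\qquad T^*\phi=i\phi .
\]
As in the proof of Lemma \ref{lem:good}, this is a configuration on $X$ for the spin$^c$ structure induced by the spin structure. Two such representatives of one class differ by an $\iota$-invariant gauge transformation, that is, by a gauge transformation of $X$. So the fixed set is $\cB^*(X)$.

On the fiber of the target bundle at $x$, the involution acts by $(\eta,\psi)\mapsto(\iota^*\eta,-iT^*\psi)$. Its invariant part is the target of the equations on $X$. Hence $s^\sigma=s_X$.

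In terms of these representatives, $j$ acts by $x\mapsto u\cdot jx$. The map $\phi\mapsto u\,\phi j$ preserves the condition $T^*\phi=i\phi$. It is an antilinear automorphism of the spinor bundle of $X$ compatible with Clifford multiplication. Any two such isometric automorphisms differ by a gauge transformation, so it induces the charge conjugation of $\cB^*(X)$.

(2) Suppose $Ix=v\cdot x$. Since $I(v\cdot x)=(\iota^*v)^{-1}\cdot Ix$ and $I^2=1$, we have $\iota^*v=v$. Thus $v$ is pulled back from $X$, and $v=u^{2k}e^{ih}$ with $\iota^*h=h$.

Replacing $x$ by $z\cdot x$ replaces $v$ by $v/(z\,\iota^*z)$. The choice $z=i^ku^ke^{ih/2}$ has $z\,\iota^*z=v$. So the class has a representative fixed by $I$.

Two such representatives differ by some $z$ with $z\,\iota^*z=1$. Such a $z$ has the form $\pm e^{ih}$ with $\iota^*h=-h$. The transformations $e^{ih}$ with $\iota^*h=-h$ bring each Real configuration into $V$ in exactly one way. The fixed set is therefore $V^*/\{\pm1\}$. The invariant part of the target is $V'$, and the section is induced by $f$. Its index is that of $l$, which is zero.
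\end{proof}

\subsection{Counting the solutions}

\begin{proposition}\label{prop:deg}
We have $d(X)\equiv 1+4\,e_2(s^I/j)\pmod 8$.
\end{proposition}

\begin{proof}
A zero of $f$ with $\phi=0$ lies in the kernel of $l$, so it is the origin. The derivative of $l^{-1}f$ at the origin is the identity. Hence the origin is an isolated zero of index $+1$.

The remaining zeros form a compact set $Z\subset V^*$. The group $\langle j\rangle\cong\Z/4$ acts freely on $V^*$, because $j^2$ acts as $-1$ on $\phi$. By Proposition \ref{prop:fixed}(2), the section induced by $f$ over $V^*/\langle j\rangle$ is $s^I/j$.

Choose a reduction of $s^I/j$ supported near $Z/\langle j\rangle$. We may assume that its pullback $\alpha$ takes values in a finite-dimensional invariant subspace of $V'$. For a small regular value $r$ of the reduction, put $f'=f+\alpha(r)$. This is an equivariant compact perturbation of $f$ which agrees with $f$ near the origin. Its other zeros are nondegenerate. They form $k$ free orbits, where $k\equiv e_2(s^I/j)\pmod 2$.

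The derivatives of $l^{-1}f'$ at $x$ and at $jx$ are conjugate by $j$, so these two zeros have the same Leray--Schauder index. Each orbit therefore contributes $\pm4$, and $d(X)\equiv1+4k\pmod 8$.
\end{proof}

\begin{theorem}\label{thm:general}
Let $X$ be a closed connected spin $4$-manifold such that $X$ and $X_2$ have the rational homology of $S^1\times S^3$. Then
\[
\lsw(X_2)-\lsw(X)\equiv\frac{d(X)^2-1}{4}\pmod 4 .
\]
\end{theorem}

\begin{proof}
Let $g$ be the good metric on $X$ and $\tilde g$ its lift, which is good by Lemma \ref{lem:good}. To compute $w(X_2,\tilde g,0)$, use one lift of the hypersurface $Y$ and the same manifold $P$. Cutting $X_2$ gives $W\cup W$. The end-periodic manifold is then again $P_+$, with the same metric and spin structure. Hence $w(X_2,\tilde g,0)=w(X,g,0)$.

By Lemmas \ref{lem:unpert} and \ref{lem:j},
\begin{equation}\label{eq:diff}
\lsw(X_2)-\lsw(X)=e(s)-e(s_X)\equiv 2e_2(s/j)-2e_2(s_X/j)\pmod 4 .
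\end{equation}

Consider the involution induced by $\sigma$ on the manifold $\cB^*(X_2)/j$. The orbit of $[x]$ is fixed exactly when $\sigma[x]=[x]$ or $\sigma[x]=j[x]$. The second condition says that $I[x]=[x]$. The two conditions exclude each other, since $j$ acts freely. So the fixed set is the disjoint union
\[
\cB^*(X_2)^\sigma/j\ \sqcup\ \cB^*(X_2)^I/j .
\]
The involution acts on the fibers of the target bundle through $\sigma$ over the first part and through $I$ over the second. By Proposition \ref{prop:fixed}, the restricted sections are $s_X/j$ and $s^I/j$, and both have index zero. Lemma \ref{lem:loc}(2) gives
\[
e_2(s/j)=e_2(s_X/j)+e_2(s^I/j).
\]
Thus \eqref{eq:diff} is congruent to $2e_2(s^I/j)$ modulo $4$.

By Proposition \ref{prop:deg}, $d(X)=1+4k$ for an integer $k\equiv e_2(s^I/j)\pmod 2$. Finally, $(d(X)^2-1)/4=4k^2+2k\equiv2k\pmod 4$.
\end{proof}

Theorem \ref{thm:main} follows from Theorem \ref{thm:general} and \eqref{eq:MPT}.

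\section{Examples and calculations}\label{sec:ex}

\subsection{Two-twist spun knots}
Let $K\subset S^3$ be a knot of determinant one, with symmetrized Alexander polynomial $\Delta_K$. Its double branched cover $Y=\Sigma_2(K)$ is an integral homology sphere. Let $F_K$ be the $2$-twist spin of $K$.

By Zeeman's theorem \cite{Zee}, $F_K$ is fibered with fiber the punctured $Y$, and $X(F_K)$ is the mapping torus of the covering involution of $Y$. Thus the Alexander module of $F_K$ is trivial. Moreover $X_n\cong X$ for odd $n$, and $X_n\cong S^1\times Y$ for even $n$.

We use three known formulas:
\begin{equation}\label{eq:known}
\lsw(X)=-\tfrac18\sign(K),\qquad \lsw(S^1\times Y)=-\lambda(Y),\qquad M(F_K)=|\Delta_K(i)| .
\end{equation}
Here $\lambda$ is the Casson invariant, normalized by $\lambda(\Sigma(2,3,5))=-1$, and the torus knot $T(3,5)$ has signature $-8$.

The first formula is due to Lin, Ruberman and Saveliev \cite{LRS1,LRS2}. The second is deduced in \cite{MRS} from the work of Lim \cite{Lim}. For the third, Miyazawa \cite[Section 4.2]{Miy} identifies $M(F_K)$ with the absolute count of framed Real monopoles on $Y$. Since $Y$ has only one Real spin$^c$ structure, Li's Euler characteristic formula \cite{Li} evaluates this count as $|\Delta_K(i)|$; see \cite[Section 3.2]{Kuh2}.

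For these knots, then, all the terms of Theorem \ref{thm:main} are classical.

\begin{corollary}\label{cor:knots}
If $K$ has determinant one, then
\[
\tfrac18\sign(K)-\lambda(\Sigma_2(K))\equiv\frac{\Delta_K(i)^2-1}{4}\pmod 4 .
\]
\end{corollary}

\begin{remark}
The Brieskorn sphere $\Sigma(2,3,7)$ has $\lambda=-1$ and is a double branched cover in two ways. For the torus knot $T(3,7)$ we have $\sign=-8$ and $|\Delta(i)|=1$. For the suitably mirrored $(-2,3,7)$-pretzel knot we have $\sign=8$ and $|\Delta(i)|=3$. The two sides of Corollary \ref{cor:knots} equal $0$ in the first case and $2$ in the second.

By a formula of Mullins \cite{Mul}, the left side can be read from the Jones polynomial. The corollary may well have a skein-theoretic proof, and we claim no novelty for it.
\end{remark}

\subsection{Realization of all triples}\label{sec:real}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
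By \eqref{eq:known}, it is enough to find a knot $K$ of determinant one with
\[
|\Delta_K(i)|=m,\qquad \sign(K)=-8a,\qquad \lambda(\Sigma_2(K))=-b .
\]
Under connected sum, the Alexander polynomial is multiplicative and the other two quantities are additive. We arrange the three equalities in turn.

\emph{Step 1.} Choose $k\in\Z$ with $|1+4k|=m$. The polynomial
\[
\Delta(t)=1-k(t^2-2+t^{-2})
\]
is symmetric and has $\Delta(1)=1$. By Seifert's theorem \cite{Sei}, it is the Alexander polynomial of a knot $K_0$. We have $\Delta(-1)=1$ and $\Delta(i)=1+4k$. The symmetrized Seifert form of $K_0$ is even and unimodular, so $\sign(K_0)$ is divisible by $8$.

\emph{Step 2.} The torus knot $T(3,5)$ has signature $-8$ and Alexander polynomial
\[
t^4-t^3+t-1+t^{-1}-t^{-3}+t^{-4},
\]
which equals $1$ both at $t=-1$ and at $t=i$. Adding copies of $T(3,5)$ or of its mirror image to $K_0$, we obtain a knot $K_1$ of determinant one with $|\Delta_{K_1}(i)|=m$ and $\sign(K_1)=-8a$. Corollary \ref{cor:knots} and the hypothesis on $(a,b,m)$ give
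\[
-\lambda(\Sigma_2(K_1))\equiv a+\frac{m^2-1}{4}\equiv b\pmod 4 .
\]

\emph{Step 3.} Let $D$ be an untwisted Whitehead double of a trefoil $J$. Then $\Delta_D=1$ and $\sign(D)=0$. The manifold $\Sigma_2(D)$ is $\pm\frac12$-surgery on $J\#J^r$, where $J^r$ is the reverse of $J$; see \cite{MO}. Casson's surgery formula gives
\[
\lambda(\Sigma_2(D))=\pm2\cdot\tfrac12\Delta''_{J\#J^r}(1)=\pm4 .
\]
Adding copies of $D$ or of its mirror image to $K_1$ therefore changes the Casson invariant by any multiple of $4$. It changes neither the Alexander polynomial nor the signature. By Step 2 we can reach $\lambda(\Sigma_2(K))=-b$.
\end{proof}

\end{document}
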